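\documentclass[10pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\DMB}{DM_{\mathrm B}}
\newcommand{\DMt}{\mathrm D_{\AA^1}}
\newcommand{\DMte}{\mathrm D^{\mathrm{eff}}_{\AA^1}}
\newcommand{\tube}[2]{{]#1[_{#2}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\Cone}{Cone}
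\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title{The rigid syntomic ring spectrum by differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'eglise and Mazzari that Besser's rigid syntomic cohomology is represented by a motivic ring spectrum. The spectrum is written down directly. It consists of global differential forms on two spaces attached to an affine scheme: a closed tube, which carries the Frobenius, and a Jouanolou torsor, which carries the Hodge filtration. We need no multiplicative resolution of sheaves, no homotopy limit of ring spectra and no direct image of motives. We also reprove the representability criterion of D\'eglise and Mazzari without its orientation axiom, which turns out to be automatic.
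\end{abstract}

\maketitle

\section*{Introduction}

Beilinson's regulator takes its values in Deligne--Beilinson cohomology. A $p$-adic counterpart of that theory was introduced by Gros \cite{Gros} and developed by Besser \cite{Bes}. Let $K$ be a finite extension of $\QQ_p$, with ring of integers $R$, residue field $k$ and maximal unramified subfield $K_0$. The \emph{rigid syntomic cohomology} $H^n_\syn(X,i)$ of a smooth $R$-scheme $X$ is the cohomology of the homotopy fiber of a map
\[
R\Gamma_\rig(X_k/K_0)\oplus F^iR\Gamma_\dR(X_K)\longrightarrow
R\Gamma_\rig(X_k/K_0)\oplus R\Gamma_\rig(X_k/K),
\]
given by $(x,y)\mapsto(x-p^{-i}\phi x,\;x-\spe\, y)$, where $\phi$ is the Frobenius and $\spe$ the specialization.

D\'eglise and Mazzari \cite{DM} showed that this theory comes from a ring spectrum in the category $\DMB$ of Beilinson motives. They deduced h-descent, the Bloch--Ogus axioms and the compatibility of the regulator with Gysin morphisms. The purpose of this note is to give a simpler proof of their representability theorem. Ring spectra are always understood in the strict sense, as commutative monoids in symmetric spectra.

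\begin{thmA}[cf. Prop.~\ref{prop:main}; {\cite[Prop.~3.5.2]{DM}}]
There is a ring spectrum $\E_\syn$ in $\DMB(R,\QQ_p)$ with canonical isomorphisms
\[
H^n_\syn(X,i)\simeq\Hom_{\DMB(R,\QQ_p)}(M(X),\E_\syn(i)[n])
\]
for all smooth $R$-schemes $X$ and all $(n,i)\in\ZZ^2$.
\end{thmA}

The passage from complexes to spectra is made by the following criterion, valid over any noetherian base $S$ of finite dimension.

\begin{thmB}[cf. Prop.~\ref{prop:criterion}; {\cite[Prop.~1.4.10]{DM}}]
Let $(E_i)_{i\in\NN}$ be a graded commutative monoid of complexes of $\QQ$-linear presheaves on smooth affine $S$-schemes, and let $c$ be a $1$-cocycle of $E_1$ on $\GG$. Assume the Excision, Homotopy and Stability axioms of \ref{num:axioms}. Then the $E_i$ form a ring spectrum $\E$ in $\DMB(S)$, functorial in the data, and
\[
\Hom_{\DMB(S)}(M(X),\E(i)[n])\simeq H^n_\Nis(X,E_i)\qquad(n\in\ZZ,\ i\in\NN),
\]
naturally in the smooth $S$-scheme $X$ and compatibly with products.
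\end{thmB}

In \cite{DM} there is a fourth axiom, called Orientation. We use the same spectrum as \emph{loc.~cit.}, and observe that the commutativity of the product already places it in $\DMB(S)$.

The real difficulty in Theorem A is to make a strictly commutative product compatible with the functoriality in $X$, the Frobenius and the Hodge filtration. In \cite{DM}, Besser's complexes are rebuilt from Thom--Sullivan normalizations of Godement resolutions, on schemes and on dagger spaces. The criterion is applied to seven theories over $k$, $R$ and $K$. The resulting spectra are moved to $R$ by direct images and glued by homotopy limits in a model category of ring spectra. A strict ring spectrum for the syntomic cohomology of $K$-varieties was later obtained in \cite[App.~B]{NN}. There are now also $\infty$-categorical forms of the criterion (\cite[Th.~C.4]{AS}, \cite[Rem.~3.20, 3.23]{BEM}). To deduce Theorem A from them, one must still lift Besser's diagram to $E_\infty$-algebras and then rectify the result.

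Here is the plan of our proof. Differential forms already have a strictly commutative product, so we arrange that global forms suffice. For $X=\Spec A$ we define two commutative dg algebras, each a colimit over finite sets.
\begin{enumerate}
\item A finite set of idempotent matrices over $A_K$ gives an affine bundle over a compactification of $X_K$, whose total space is affine. Logarithmic forms on these bundles give a filtered algebra $\cH$ (\S\ref{sec:dR}).
\item A finite set of generators of $A$ gives an affinoid tube around $X_k$, with the Frobenius lift $x\mapsto x^p$. Forms on these tubes give an algebra $\cR$ with an endomorphism $\phi$ (\S\ref{sec:rig}).
\end{enumerate}
Both have the expected cohomology because affine spaces are acyclic. Both restrict to the Monsky--Washnitzer complex of $A$, by maps $\spe$ and $\rho$ respectively. The $i$-th term of $\E_\syn$ is then
\[
E_i=\{(\gamma,h)\in\cR[t,dt]\times F^i\cH\ :\
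\gamma(1)=p^{-i}\phi\gamma(0),\quad \rho\gamma(0)=\spe\, h\},
\]
with the componentwise product, and the criterion is applied once. Resolutions appear only as additive complexes, in Besser's definition and in the comparison with it. The classical properties of rigid and de Rham cohomology that we use are listed in \ref{num:classical}; they are also needed in \cite{DM}.

Several ingredients have earlier sources. The affine bundle is Jouanolou's \cite{Jou}, and its use as an algebraic Dolbeault resolution is due to Beilinson and Drinfeld \cite[4.1.3]{BD}; see also \cite{FHK}. Indexing embeddings by finite sets is Besser's idea \cite[\S4]{Bes}. Corti\~nas, Cuntz, Meyer and Tamme \cite{CCMT} compute rigid cohomology functorially from the tube algebras of the free presentation, by a homotopy limit over all radii; in the smooth case we need only one radius. Syntomic complexes of affine schemes depending on a chosen embedding appear in \cite[\S2.2]{HK}. The path algebra $\cR[t,dt]$ is Sullivan's. Spectra with trivial symmetric group actions also occur in Ayoub's work, under the name of commutative spectra. What we add is a choice of these models for which all the structure maps are strict, and the resulting formula for $\E_\syn$.

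\section{Motivic homotopy theory}

This section contains the proof of Theorem B. We fix a noetherian scheme $S$ of finite dimension and a commutative ring $\Lambda$. The site $Sm/S$ may be taken to consist of all smooth $S$-schemes of finite type, or only of the affine ones; the Nisnevich topos is the same.

\subsection{Ring spectra}

The definitions and facts in this subsection are those of \cite[\S1.4]{CD2}, \cite[\S\S5.2, 5.3]{CD3} and \cite[\S\S7, 8]{Hov}.

\begin{num}
Let $E$ be a complex of presheaves of $\Lambda$-modules on $Sm/S$. Put $H^n(X,E)=H^n(E(X))$, and write $H^n_\Nis(X,E)$ for the Nisnevich hypercohomology, which makes sense for every smooth $X$. One calls $E$ \emph{Nis-local} if the two agree on $Sm/S$. This is equivalent to excision for Nisnevich distinguished squares. Let $\tilde H^n(X\times\GG,E)$ be the cokernel of the pullback from $X$. The unit section makes it a direct summand of $H^n(X\times\GG,E)$.

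The Tate object $T=\Lambda(1)$ is the reduced summand of $\Lambda(\GG)[-1]$. If $E$ is Nis-local and $\AA^1$-invariant, then morphisms in the effective category $\DMte(S,\Lambda)$ are given by
\begin{equation}\label{eq:eff}
\Hom(\Lambda(X),E[n])=H^n_\Nis(X,E),\qquad
\Hom(\Lambda(X)\otimes T,E[n])=\tilde H^{n+1}_\Nis(X\times\GG,E).
\end{equation}
\end{num}

\begin{num}
The symmetric sequence $\Sym(T)=(T^{\otimes i})_{i\in\NN}$ is the free commutative monoid on $T$ placed in level $1$. Spectra are modules over it. A \emph{ring spectrum} is thus a commutative monoid in symmetric sequences with a morphism of monoids from $\Sym(T)$. A spectrum $\E=(E_i)$ is \emph{stably fibrant} if every $E_i$ is Nis-local and $\AA^1$-invariant, and the maps $E_i\to\mathbf R\uHom(T,E_{i+1})$ are isomorphisms.

The functor $\E\mapsto E_i$ has a left adjoint $\Sigma^{\infty-i}$, and $\Sigma^{\infty-i}C\otimes\Sigma^{\infty-j}C'=\Sigma^{\infty-i-j}(C\otimes C')$. In the stable category $\DMt(S,\Lambda)$ one has $\Sigma^{\infty-i}C\simeq(\Sigma^\infty C)(-i)$. For $\E$ stably fibrant, the derived adjunction reads
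\begin{equation}\label{eq:adj}
\Hom_{\DMt}(\Sigma^{\infty-i}C,\E[n])=\Hom_{\DMte}(C,E_i[n]).
\end{equation}
\end{num}

\begin{num}\label{num:Morel}
As $T$ is invertible in $\DMt(S,\Lambda)$, the symmetry of $T\otimes T$ is multiplication by an endomorphism $\tau$ of the unit $\un$. The symmetry of $T[1]\otimes T[1]$ is then $\epsilon=-\tau$. When $\Lambda$ is a $\QQ$-algebra, the objects on which $\tau$ acts as the identity are called \emph{Morel motives}. They form a full subcategory equivalent to $\DMB(S,\Lambda)$, in which $\Sigma^\infty\Lambda(X)$ projects to the motive $M(X)$ \cite[16.2.1, 16.2.13]{CD3}.
\end{num}

\subsection{The representability criterion}

\begin{num}\label{num:axioms}
Let $(E_i)_{i\in\NN}$ be a graded commutative monoid of complexes of presheaves. This means that we have a unit $\Lambda\to E_0$ and products $E_i\otimes E_j\to E_{i+j}$ which are strictly unital, associative and commutative. Let $c$ be a $1$-cocycle of $E_1$ on $\GG$, that is, a morphism $\Lambda(\GG)[-1]\to E_1$. The axioms are the following, for all $n$, $i$ and all $X$ in $Sm/S$.
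\begin{enumerate}
\item \emph{Excision}. -- The complex $E_i$ is Nis-local.
\item \emph{Homotopy}. -- The pullback $H^n(X,E_i)\to H^n(\AA^1_X,E_i)$ is bijective.
\item \emph{Stability}. -- The exterior product with $c$ is a bijection $H^n(X,E_i)\to\tilde H^{n+1}(X\times\GG,E_{i+1})$.
\end{enumerate}
\end{num}

\begin{prop}\label{prop:criterion}
Under these axioms, the $E_i$ are the terms of a stably fibrant ring spectrum $\E$, functorial in $(E_i)$ and $c$. For $n\in\ZZ$ and $i\in\NN$ there are isomorphisms
\[
\Hom_{\DMt(S,\Lambda)}(\Sigma^\infty\Lambda(X),\E(i)[n])\simeq H^n_\Nis(X,E_i),
\]
natural in the smooth $S$-scheme $X$ and compatible with products. If $\Lambda$ is a $\QQ$-algebra, then $\E$ is a Morel motive.
\end{prop}

\begin{proof}
Let the symmetric groups act trivially on the $E_i$. The products are then equivariant, and the shuffles in the commutativity constraint act trivially. So $(E_i)$ is a commutative monoid in symmetric sequences. The map $c:T\to E_1$ extends uniquely to a morphism of monoids $\Sym(T)\to(E_i)$, and this defines $\E$ functorially. The suspension maps are the products with $c$, so by \eqref{eq:eff} the three axioms say that $\E$ is stably fibrant. The required isomorphism is \eqref{eq:adj} for $C=\Lambda(X)$. It is multiplicative by the formula for $\Sigma^{\infty-i}C\otimes\Sigma^{\infty-j}C'$.

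Now take $C=T\otimes T$ and $i=2$ in \eqref{eq:adj}. The unit $\eta:\un\to\E$ corresponds to $c^2:T\otimes T\to E_2$, and $\eta\tau$ corresponds to the composite of $c^2$ with the symmetry. These maps are equal since the product is commutative. Writing $\mu$ for the product of $\E$, we get $\tau\otimes\E=\mu\circ(\eta\tau\otimes\E)=\id$.
\end{proof}

\begin{rem}
Suppose $\Lambda$ is a $\QQ$-algebra. The Orientation axiom of \cite{DM} asks that the inversion $u$ of $\GG$ act by $-1$ on the class $\bar c\in\tilde H^1(\GG,E_1)$ of $c$. This is a consequence of the proposition. Let $m,p_1,p_2:\GG^2\to\GG$ be the product and the projections. The class $y=m^*\bar c-p_1^*\bar c-p_2^*\bar c$ vanishes on both axes, so it is a morphism $T[1]\otimes T[1]\to\E(1)[1]$. The symmetry fixes $y$, and it also acts by $\epsilon=-1$. Hence $y=0$, and pulling back along $(\id,u)$ gives $u^*\bar c=-\bar c$. Thus the two equivalent conditions at the end of \cite[Prop.~1.4.10]{DM} always hold.
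\end{rem}

\section{Syntomic spectrum}

We first recall the definition of syntomic cohomology. We then construct $\cH$ and $\cR$, and prove Theorem A.

From now on schemes are separated and of finite type, and \emph{dga} means commutative differential graded $\QQ_p$-algebra. We put $W=W(k)$ and denote its Frobenius by $\sigma$. We let $\pi$ be a uniformizer of $R$ and $e$ the ramification index. For a finitely generated $\ZZ_p$-algebra $B$ with weak completion $B^\dagger$, let $\Omega^\dagger(B)$ be the de Rham complex of the dagger algebra $B^\dagger[1/p]$. It is a dga, functorial in $B$, and it takes surjections to surjections. The coordinate of $\GG$ is $z$.

\subsection{Besser's complexes}

In this subsection all complexes are merely additive. The symbol $R\Gamma$ refers to a resolution which is functorial for morphisms of sites, as in \cite[\S3]{CCM}.

\begin{num}[Rigid complexes]
Let $V$ be $W$ or $R$, with fraction field $L$. A \emph{rigid pair} $(Y,\cP)$ is a closed immersion of a smooth $k$-scheme into a smooth weak formal $V$-scheme. Its tube $\tube Y\cP$ is a dagger space. Besser's construction (\cite[\S4]{Bes}; see \cite[\S\S3, 5]{Tam} for the dagger form) provides quasi-isomorphisms
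\begin{equation}\label{eq:pair}
R\Gamma_\rig(Y/L)\longleftarrow R\Gamma_\rig(Y,\cP)\longrightarrow R\Gamma_\dR(\tube Y\cP).
\end{equation}
The left term is a functor of $Y$ alone. The diagram is functorial in the pair, and compatible with base change along $W\to R$ and along $\sigma$. The base change maps are quasi-isomorphisms after extension of scalars. The Frobenius $\phi$ of $R\Gamma_\rig(Y/K_0)$ is induced by the absolute Frobenius of $Y$, regarded as a morphism over $\sigma$.
\end{num}

\begin{num}[The syntomic complex]
Let $X$ be a smooth $R$-scheme, $X^w$ its weak completion, and $\cX$ the generic fiber of $X^w$. Write $N_0\leftarrow N_1\to N_2=R\Gamma_\dR(\cX)$ for the diagram \eqref{eq:pair} of the pair $(X_k,X^w)$. Put
\[
M_0=R\Gamma_\rig(X_k/K_0),\qquad
G_0^i=F^iR\Gamma_\dR(X_K)=\colim_{\bar Y}R\Gamma(\bar Y,\Omega^{\geq i}_{\bar Y}\langle D\rangle).
\]
Here $\bar Y$ runs over the smooth compactifications of $X_K$ whose boundary $D$ is a normal crossing divisor, and $\langle D\rangle$ indicates logarithmic poles. Pullback along $\cX\to X_K\to\bar Y$ gives the specialization $G^i_0\to N_2$.\footnote{In \cite[3.5.1]{DM} this map is written as a zigzag through two complexes computing $H^*_\dR(X_K)$, which has no effect on the homotopy limit.}

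For a complex $M$ with an endomorphism $\phi$, put $M^{\phi=p^i}=\Cone(1-p^{-i}\phi)[-1]$. The complex $R\Gamma_\syn(X,i)$, whose cohomology is $H^*_\syn(X,i)$, is the homotopy limit of
\begin{equation}\label{eq:Besser}
M_0^{\phi=p^i}\longrightarrow N_0\longleftarrow N_1\longrightarrow N_2\longleftarrow G_0^i
\end{equation}
(\cite[Def.~6.1]{Bes}). Concretely, it is the shifted cone of the difference map from the sum of the three sources to the sum of the two targets.
\end{num}

\begin{num}[Classical properties]\label{num:classical}
We use the following facts.

(a) On smooth $k$-schemes, rigid cohomology satisfies Nisnevich excision, a special case of \'etale descent \cite{CT}. By the K\"unneth formula \cite{Ber}, it is $\AA^1$-invariant, and the product with $dz/z$ is a bijection $H^n_\rig(Y)\to\tilde H^{n+1}_\rig(Y\times\GG)$. See also \cite[\S3.2]{CD2}.

(b) Coherent sheaves on a dagger affinoid have no higher cohomology \cite[\S3]{GK}. In particular, by \eqref{eq:pair}, the complex $\Omega^\dagger(C)$ of a smooth $R$-algebra $C$ computes the rigid cohomology of its special fiber.

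(c) On smooth $K$-schemes, $R\Gamma(\bar Y,\Omega^{\geq i}\langle D\rangle)$ has cohomology $F^iH^*_\dR(Y)$ for any $\bar Y$ as above. The functor $F^iR\Gamma_\dR$ satisfies Nisnevich excision and is $\AA^1$-invariant. The product with $dz/z$ is a bijection $F^iH^n_\dR(Y)\to F^{i+1}\tilde H^{n+1}_\dR(Y\times\GG)$.

To see (c), embed $K$ in $\CC$. By Deligne, the logarithmic complexes and the cones of morphisms between them underlie mixed Hodge complexes, so that $H^n(F^i)=F^iH^n$ (\cite[3.2.13]{Del2}, \cite[8.1.9, 8.3.8]{Del3}). The excision, homotopy and K\"unneth isomorphisms of de Rham cohomology are morphisms of mixed Hodge structures, the last one up to a Tate twist. They are therefore filtered isomorphisms \cite[2.3.5]{Del2}.
\end{num}

\subsection{De Rham cohomology}\label{sec:dR}

\begin{num}
Let $Q_n$ be the affine $K$-variety of idempotent matrices of size $n+1$ and rank one. Sending a matrix to its image defines $Q_n\to\PP^n$, a Zariski locally trivial bundle with fiber $\AA^n$.

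Let $Y$ be a smooth affine $K$-scheme. A finite subset $\beta$ of $\coprod_nQ_n(Y)$ gives morphisms
\[
Y\longrightarrow Q_\beta=\prod_{s\in\beta}Q_{n(s)}\longrightarrow\PP_\beta=\prod_{s\in\beta}\PP^{n(s)}.
\]
Call $\beta$ \emph{good} if $Y\to\PP_\beta$ is an immersion and its closure $\bar Y_\beta$ is smooth, with a normal crossing divisor $D$ as boundary.

Every finite set $\beta$ is contained in a good one. Indeed, by Hironaka, $Y\to\PP_\beta$ extends to a normal crossing compactification $\bar Y\subset\PP^n$. The map $Y\to\PP^n$ is a line subbundle of $\mathcal O_Y^{n+1}$. As $Y$ is affine, this subbundle is the image of an idempotent $s$. Then $\beta\cup\{s\}$ is good, with closure $\bar Y$.
\end{num}

\begin{num}
For $\beta$ good, put $J_\beta=\bar Y_\beta\times_{\PP_\beta}Q_\beta$. It is closed in $Q_\beta$, hence affine, and the inclusion of $Y$ in $\bar Y_\beta$ factors as
\[
Y\xrightarrow{\ \iota\ }J_\beta\xrightarrow{\ q\ }\bar Y_\beta .
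\]
Let $F^i\subset\Omega^\bullet_{J_\beta}\langle q^{-1}D\rangle$ be the ideal generated by $q^*\Omega^i_{\bar Y_\beta}\langle D\rangle$ for $i\geq0$, and the whole complex for $i<0$. These are subcomplexes with coherent terms, and $F^iF^j\subset F^{i+j}$. Define
\[
F^i\cH(Y)=\colim_{\beta\text{ good}}\Gamma(J_\beta,F^i),\qquad \cH=F^0\cH .
\]

Given $g:Y'\to Y$ and a good set $\beta'\supset g^*\beta$, we map $Q_{\beta'}$ to $Q_\beta$ by taking the coordinate of index $s\circ g$ as coordinate of index $s$. We do the same for $\PP_{\beta'}\to\PP_\beta$. The latter map extends $g$, so we get $\bar Y'_{\beta'}\to\bar Y_\beta$ and $J_{\beta'}\to J_\beta$. These commute with $\iota$ and $q$ and are compatible with composition. They give the transition maps of the colimit (for $g=\id$) and make $\cH$ a presheaf of filtered dga's. Moreover $\iota^*:\cH(Y)\to\Omega^\bullet(Y)$ is a morphism of presheaves of dga's.
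\end{num}

\begin{lm}\label{lm:dR}
The maps
\[
R\Gamma(\bar Y_\beta,\Omega^{\geq i}\langle D\rangle)\xrightarrow{\ q^*\ }R\Gamma(J_\beta,F^i)\longleftarrow\Gamma(J_\beta,F^i)
\]
are quasi-isomorphisms. Consequently $\iota^*$ identifies $H^n(F^i\cH(Y))$ with $F^iH^n_\dR(Y)$.
\end{lm}

\begin{proof}
Over a small open $U\subset\bar Y_\beta$ we have $J_\beta=U\times\AA^r$, and $q_*F^i=\Omega^{\geq i}_U\langle D\rangle\otimes_K\Omega^\bullet(\AA^r_K)$. The second factor is a resolution of $K$ and $q$ is affine, which settles the first map. The second map is a quasi-isomorphism because $J_\beta$ is affine. The last claim holds because $q\iota$ is the inclusion of $Y$.
\end{proof}

\begin{ex}\label{ex:omega}
For $Y=\GG$, the idempotent $\left(\begin{smallmatrix}1&0\\z&0\end{smallmatrix}\right)$ forms a good set, with closure $\PP^1$. The form $\omega=q^*(dz/z)$ is a $1$-cocycle of $F^1\cH(\GG)$, and $\iota^*\omega=dz/z$.
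\end{ex}

\subsection{Rigid cohomology}\label{sec:rig}

\begin{num}
Let $X=\Spec A$ be smooth over $R$, and let $\alpha\subset A$ be a finite set generating $A$ as a $W$-algebra. Put
\[
P_\alpha=W[x_a:a\in\alpha],\qquad I_\alpha=\ker(P_\alpha\to A/\pi),\qquad
B_\alpha=P_\alpha[p^{-1}I_\alpha^e]\subset P_\alpha[1/p],
\]
where $x_a$ maps to $a$. The algebra $B_\alpha$ is finitely generated. The dagger affinoid of $B_\alpha^\dagger[1/p]$ is the closed tube $[X_k]_\alpha$, the subdomain of the unit polydisc over $K_0$ where $|f|\leq|\pi|$ for all $f\in I_\alpha$. It lies in the tube of the rigid pair $(X_k,P_\alpha^\dagger)$. Define
\[
\cR(X)=\colim_\alpha\Omega^\dagger(B_\alpha).
\]
A morphism $g:A\to A'$ acts by $x_a\mapsto x_{g(a)}$, so $\cR$ is a presheaf of dga's. It has two further structures, both visibly natural in $X$.
\begin{enumerate}
\item The $\sigma$-linear endomorphism of $P_\alpha$ with $x_a\mapsto x_a^p$ lifts the absolute Frobenius. It therefore preserves $I_\alpha$ and $B_\alpha$, and induces $\phi:\cR\to\cR$.
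\item The surjection $P_\alpha\to A$ sends $I_\alpha^e$ into $pA$. It therefore extends to $B_\alpha$, and induces a \emph{surjective} morphism $\rho:\cR(X)\to\Omega^\dagger(A)$.
\end{enumerate}
\end{num}

\begin{lm}\label{lm:rig}
The map $\Omega^\dagger(B_\alpha)\otimes_{K_0}K\to\Omega^\dagger(A)$ induced by $\rho$ is a quasi-isomorphism.
\end{lm}

\begin{proof}
Let $\mathfrak a$ be the kernel of $R[x]=R\otimes_WP_\alpha\to A$, and put $C=R[x][\pi^{-1}\mathfrak a]$. We have $(I_\alpha,\pi)=(\mathfrak a,\pi)$ in $R[x]$, so $C^\dagger[1/p]$ is the algebra of $[X_k]_\alpha\otimes_{K_0}K$. The map in question is thus $\Omega^\dagger(C)\to\Omega^\dagger(A)$.

Near a point of $X$, the ideal $\mathfrak a$ is generated by the components of a smooth map $g:U\to\AA^r_R$, with $U$ open in $\Spec R[x]$. Over $U$, the scheme $\Spec C$ is $\{g=\pi v\}\subset U\times\AA^r_R$, the pullback of $g$ along multiplication by $\pi$. This is smooth over $R$, with special fiber $(X_k\cap U)\times\AA^r_k$. Away from $X$, the scheme $\Spec C$ is open in $\Spec K[x]$.

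So $C$ is smooth, and its special fiber is a locally trivial bundle of affine spaces over $X_k$, of which $C\to A$ gives a section. By excision and $\AA^1$-invariance, this section induces an isomorphism in rigid cohomology. We conclude by \ref{num:classical}(b).
\end{proof}

\begin{ex}\label{ex:lambda}
For $X=\GG$, take $\alpha$ containing $z$ and $z^{-1}$. Then $x_zx_{z^{-1}}-1\in I_\alpha$, so $x_z$ is invertible on the closed tube. The $1$-cocycle $\lambda=dx_z/x_z$ of $\cR(\GG)$ satisfies $\phi\lambda=p\lambda$ and $\rho\lambda=dz/z$.
\end{ex}

\subsection{Syntomic cohomology}

We work with presheaves on smooth affine $R$-schemes $X=\Spec A$. We write $\cH$ for $X\mapsto\cH(X_K)$ and $\Omega^\dagger$ for $X\mapsto\Omega^\dagger(A)$. We let $\spe:\cH\to\Omega^\dagger$ be $\iota^*$ followed by restriction to $\cX$. Put $\cR[t,dt]=\cR\otimes_\QQ\Omega^\bullet_{\QQ[t]/\QQ}$. Its evaluations at $t=0$ and $t=1$ are morphisms of dga's to $\cR$.

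\begin{df}
For $i\in\ZZ$, let $E_i$ be the kernel of
\[
\delta_i:\cR[t,dt]\oplus F^i\cH\longrightarrow\cR\oplus\Omega^\dagger,\qquad
(\gamma,h)\longmapsto\big(\gamma(1)-p^{-i}\phi\gamma(0),\ \rho\gamma(0)-\spe\, h\big).
\]
\end{df}

\begin{num}
All the maps $\phi$, $\rho$, $\spe$ and the evaluations are multiplicative. Hence $(E_i)$ is a graded commutative monoid for the product $(\gamma,h)(\gamma',h')=(\gamma\gamma',hh')$. By Examples \ref{ex:omega} and \ref{ex:lambda}, the pair $c=(\lambda,\omega)$ is a $1$-cocycle of $E_1(\GG)$, where $\lambda$ is regarded as a constant path.

The map $\delta_i$ is onto, because $\rho$ is onto and the two endpoints of a path can be prescribed. So we have an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow E_i\longrightarrow\cR[t,dt]\oplus F^i\cH\xrightarrow{\ \delta_i\ }\cR\oplus\Omega^\dagger\longrightarrow0 .
\end{equation}
\end{num}

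\begin{lm}\label{lm:comparison}
On smooth affine $R$-schemes, $E_i$ and $R\Gamma_\syn(-,i)$ are linked by a canonical chain of quasi-isomorphisms of presheaves.
\end{lm}

\begin{proof}
The inclusion of constant paths $\cR\to\cR[t,dt]$ is a quasi-isomorphism. By \eqref{eq:ses}, $E_i$ is therefore quasi-isomorphic to the shifted cone of the restriction of $\delta_i$ to $\cR\oplus F^i\cH$. This is the homotopy limit of $\cR^{\phi=p^i}\to\Omega^\dagger\leftarrow F^i\cH$, and inserting identity arrows in this diagram does not change it. To compare with \eqref{eq:Besser}, put $Y=X_K$ and
\begin{align*}
M_1&=\colim_\alpha R\Gamma_\rig(X_k,P_\alpha^\dagger),&
G^i_1&=\colim_\beta R\Gamma(\bar Y_\beta,\Omega^{\geq i}\langle D\rangle),\\
M_2&=\colim_\alpha R\Gamma_\dR([X_k]_\alpha),&
G^i_2&=\colim_\beta R\Gamma(J_\beta,F^i).
\end{align*}
The maps $M_0\leftarrow M_1\to M_2$ come from \eqref{eq:pair} and restriction to the closed tube. They commute with $\phi$, since $\phi$ is an endomorphism of the pair $(X_k,P^\dagger_\alpha)$ over $\sigma$. Consider the following diagram, natural in $X$:
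\[
\xymatrix@R=14pt{
M_0^{\phi=p^i}\ar[r] & N_0 & N_1\ar[l]\ar[r] & N_2 & G_0^i\ar[l]\\
M_1^{\phi=p^i}\ar[r]\ar[u]\ar[d] & N_1\ar[u]\ar[d] & N_1\ar@{=}[l]\ar[r]\ar@{=}[u]\ar[d]
 & N_2\ar@{=}[u]\ar@{=}[d] & G_1^i\ar[l]\ar[u]\ar[d]\\
M_2^{\phi=p^i}\ar[r] & N_2 & N_2\ar@{=}[l]\ar@{=}[r] & N_2 & G_2^i\ar[l]\\
\cR^{\phi=p^i}\ar[r]\ar[u] & \Omega^\dagger\ar[u] & \Omega^\dagger\ar@{=}[l]\ar@{=}[r]\ar[u]
 & \Omega^\dagger\ar[u] & F^i\cH\ar[l]\ar[u]
}
\]
The horizontal maps on the left are induced by the morphism of pairs $(X_k,X^w)\to(X_k,P_\alpha^\dagger)$ over $W\to R$, which sends $\cX$ into $[X_k]_\alpha$. Those on the right are induced by $\cX\to Y\to J_\beta\to\bar Y_\beta$. The arrows leaving the bottom row map global sections to derived global sections. So the diagram commutes by functoriality.

It remains to see that the vertical arrows are quasi-isomorphisms. By \eqref{eq:pair}, \ref{num:classical}(b), (c) and Lemma \ref{lm:dR}, only $M_1\to M_2$ is in question. Both $M_1\otimes_{K_0}K$ and $M_2\otimes_{K_0}K$ map quasi-isomorphically to $N_2$, the first by base change and the second by Lemma \ref{lm:rig}. Hence $M_1\to M_2$ is a quasi-isomorphism.
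\end{proof}

\begin{prop}\label{prop:main}
The monoid $(E_i)_{i\in\NN}$ and the cocycle $c$ define a stably fibrant ring spectrum $\E_\syn$ in $\DMB(R,\QQ_p)$. For every smooth $R$-scheme $X$ and all $(n,i)\in\ZZ^2$, there is a canonical isomorphism, natural in $X$,
\[
H^n_\syn(X,i)\simeq\Hom_{\DMB(R,\QQ_p)}(M(X),\E_\syn(i)[n]).
\]
\end{prop}

\begin{proof}
We check the axioms of \ref{num:axioms} for all $i\in\ZZ$.

(Excision and Homotopy) By \ref{num:classical}(a) and (c), every term of \eqref{eq:Besser} is Nis-local and $\AA^1$-invariant on the category of all smooth $R$-schemes. So is the finite homotopy limit $R\Gamma_\syn(-,i)$. As the affine schemes define the same topos, Lemma \ref{lm:comparison} gives
\[
H^n_\Nis(X,E_i)\simeq H^n_\syn(X,i)
\]
for every smooth $X$, and shows that $E_i$ satisfies the first two axioms.

(Stability) Since $\phi\lambda=p\lambda$ and $\rho\lambda=\spe\,\omega=dz/z$, the exterior product with $c$ extends to a morphism from the sequence \eqref{eq:ses} for $(X,i)$ to the shifted sequence for $(X\times\GG,i+1)$. It acts by $(\lambda,\omega)$ on the middle term and by $(\lambda,dz/z)$ on the right term. The resulting map $H^n(X,-)\to\tilde H^{n+1}(X\times\GG,-)$ is bijective for $\Omega^\dagger$, by \ref{num:classical}(a) and (b). It is then bijective for $\cR$ and $\cR[t,dt]$, by Lemma \ref{lm:rig}. It is bijective for $F^i\cH$, by Lemma \ref{lm:dR} and \ref{num:classical}(c). The five lemma gives the axiom for $E_i$.

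Proposition \ref{prop:criterion}, with $\Lambda=\QQ_p$, now gives $\E_\syn$ and the isomorphism for $i\geq0$. For $i=-r<0$, Stability gives $E_{-r}\simeq\mathbf R\uHom(T^{\otimes r},E_0)$. Hence
\[
\Hom(M(X),\E_\syn(-r)[n])=\Hom(\Lambda(X)\otimes T^{\otimes r},E_0[n])=H^n_\Nis(X,E_{-r}).\qedhere
\]
\end{proof}

\begin{rem}
Let $E_i^\phi\subset\cR[t,dt]$ be defined by $\gamma(1)=p^{-i}\phi\gamma(0)$. Then $E_i=E_i^\phi\times_{\Omega^\dagger}F^i\cH$, and $E_i^\phi\to\Omega^\dagger$ is onto. The argument above applies to each of these families. By the functoriality of the criterion, $\E_\syn$ is thus a corner of a square of ring spectra which is both cartesian and homotopy cartesian. This square gives the long exact sequence relating syntomic, absolute rigid, filtered de Rham and rigid cohomology in \cite[\S3.5]{DM}.
\end{rem}

\end{document}
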